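# Bounded conciseness of powers of multilinear commutators and of Engel extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $w$ be a multilinear commutator word. We prove that $[w^q,{}_ny]$ is boundedly concise in residually finite groups for all $q\ge1$ and $n\ge0$. We also prove that if an arbitrary word $v$ is concise, or boundedly concise, in residually finite groups, then so is $[v,{}_ny]$.

## 1. Introduction

For a word $v$ and a group $G$, let $G_v$ be the set of $v$-values and let $v(G)=\langle G_v\rangle$. The word is *concise* in a class of groups if, within that class, $v(G)$ is finite whenever $G_v$ is. It is *boundedly concise* if $|v(G)|$ is then bounded in terms of $v$ and $|G_v|$. It is an open problem whether every word is concise in residually finite groups.

**Previous results.** Let $w$ be a multilinear commutator word. It is concise in all groups by Wilson [W], and boundedly so by Fernández-Alcober and Morigi [FM]. In residually finite groups the following is known.

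- For a prime power $q$, the word $w^q$ is concise [AS1] and boundedly concise [FS].
- A word $v$ is *weakly rational* if, for every finite $G$, the set $G_v$ is closed under powers coprime to $|G|$. Such words, which include $[x_1,\dots,x_k]^q$, are boundedly concise [GS]. Engel-type words built on them are treated in [DMS1].
- Detomi, Morigi and Shumyatsky [DMS2] proved that $[w,{}_ny]$ is boundedly concise, and that $[w^q,{}_ny]$ is concise for a prime power $q$. They asked whether the latter word is boundedly concise, and whether $q$ may be arbitrary.
- Acciarri and Shumyatsky [AS2] proved that $[w^q,{}_ny]$ is concise for every $q$. Their reduction to virtually pro-$p$ groups gives no bound.

**New results.** The first theorem answers both questions of [DMS2] together and strengthens the two conciseness theorems of [AS2].

**Theorem 1.** *For every multilinear commutator word $w$ and all $q\ge1$, $n\ge0$, the word $[w^q,{}_ny]$ is boundedly concise in residually finite groups. In particular, so is $w^q$.*

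An *Engel extension* of $v$ is a left-normed commutator $[v,y_1,\dots,y_n]$, $n\ge1$, where the $y_i$ are variables that do not occur in $v$ and need not be distinct. The next theorem places no restriction on the form of $v$.

**Theorem 2.** *If a word is concise (respectively, boundedly concise) in residually finite groups, then so is each of its Engel extensions.*

**Theorem 3.** *Let $\mathcal W$ be the smallest set of words that contains all powers of multilinear commutators and all weakly rational words, and is closed under Engel extensions and under forming $[u,v]$ for words $u,v$ in disjoint variables. Every word in $\mathcal W$ is boundedly concise in residually finite groups.*

For example, Theorem 3 covers $\big[[w_1^{q},{}_ny],[w_2^{r},{}_lz]\big]$ in disjoint variables. We do not treat $[y,{}_nw]$ for general $w$, and our bounds are not explicit.

To allow arbitrary $q$ we need control of the Fitting height. For a finite soluble group $G$, put $D_0=G$ and $D_{i+1}=\gamma_\infty(D_i)$.

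**Theorem 4.** *Let $u\neq1$ be a word in $k$ variables and let $\varepsilon>0$. There is $h$ such that, for every finite soluble group $G$ and every subgroup $S$ with $D_h\not\le S$, a uniformly random $g\in G^k$ satisfies $\Pr(u(g)\in S)\le\varepsilon$.*

Taking $S=1$ bounds the Fitting height of a finite soluble group in terms of any law it satisfies. Such a bound is also the subject of the preprint [FLP], and we claim no priority for that consequence. Our proof is independent of [FLP].

**Conventions.** We write $[x,y]=x^{-1}x^y$ and use right modules. If $|G_v|\le m$, then $|G:C_G(v(G))|$ divides $m!$, and $|v(G)'|$ is $m$-bounded by Schur's theorem. Hence $v(G)$ is finite, or of bounded order, as soon as every $v$-value has finite, or bounded, order. Bounded conciseness in residually finite groups is equivalent to bounded conciseness in finite groups.

## 2. Proof of Theorem 4

In this section groups are finite and soluble, and modules are finite-dimensional. The induction on word length is in the spirit of Abért [A]. The elimination in Lemma 2.3 is modelled on the Dedekind–Artin proof of the independence of automorphisms.

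Call $i\geq 0$ a *jump* of $S\le G$ if $SD_i\ne SD_{i+1}$. Thus $D_h\not\le S$ exactly when $S$ has a jump $i\ge h$.

Call a word *dispersive* if it satisfies the conclusion of Theorem 4. The number $\Pr(u(g)\in S)$ is unchanged when $S$ is conjugated, so it equals the expected proportion of cosets of $S$ fixed by $u(g)$. Hence conjugates of dispersive words are dispersive.

**Lemma 2.1.** *Let $H\le GL(U)$ be irreducible over an algebraically closed field. If $H$ is generated by elements $\sigma$ with $\operatorname{rank}(\sigma-1)\le L$, where $L\ge1$, then $\dim U\le4L$.*

*Proof.* If $H$ is imprimitive, choose a system of at least two blocks that it permutes primitively. Some generator $\sigma$ permutes the blocks nontrivially. A soluble primitive permutation group is affine, so $\sigma$ moves at least half of the blocks. On the sum of the moved blocks, its fixed space has at most half the dimension. Thus $L\ge\dim U/4$.

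Suppose that $H$ is primitive and $\dim U>1$. Its abelian normal subgroups are scalar. Let $N$ be a minimal nonscalar normal subgroup, so that $N'$ and $Z(N)$ are scalar. A nonscalar $x\in N$ is then conjugate to $\omega x$ for some scalar $\omega\ne1$. Hence every $1\ne x\in N$ has $\operatorname{rank}(x-1)\ge\dim U/2$. Choose a generator $\sigma$ and $x\in N$ with $[x,\sigma]\ne1$. Since $\operatorname{rank}([x,\sigma]-1)\le2L$, the result follows. ∎

**Lemma 2.2.** *For all $L,t\ge1$ there is $T=T(L,t)$ with the following property. Let $U\ne0$ be a $D_s$-invariant subspace of a $G$-module, with $C_U(D_{s+T})=0$. Then the elements $\sigma\in G$ with $\dim U(\sigma-1)\le L$ all lie in one subgroup having at least $t$ jumps.*

*Proof.* By Zassenhaus's theorem, there is a bound $b$ for the derived length of soluble linear groups of degree at most $4L$. Put $T=t+b$, and note that $D_{j+b}\le D_j^{(b)}$. After extending scalars and shrinking $U$, we may assume that the field is algebraically closed and that $U$ is irreducible for $D_s$. Then $\dim U>4L$.

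Each $\sigma$ in question fixes a nonzero vector of $U$. The irreducible $D_s$-modules $U$ and $U\sigma$ therefore coincide. So these elements generate a normal subgroup $R$ of the stabilizer $I\ge D_s$ of $U$. By Clifford's theorem and Lemma 2.1, $U$ is a direct sum of $R$-modules of dimension at most $4L$. Hence $R^{(b)}$ centralizes $U$.

Suppose that $RD_j=RD_{j+1}$ with $s\le j<s+t$. The image of $D_j$ in $I/R$ then equals its own nilpotent residual, so $D_j\le R$. Thus $D_{j+b}$ centralizes $U$, a contradiction. ∎

**Lemma 2.3.** *Let $u_1,\dots,u_l$ be dispersive words in $k$ variables, where $l\ge0$. Let $f=1\pm u_1\pm\dots\pm u_l$ and $\varepsilon>0$. There is $h$ with the following property.*

*Let $i\ge h$, and let $V$ be a $G$-module over an algebraically closed field $\mathbb K$ such that $D_i$ acts nontrivially on every composition factor. For each $0\ne\xi\in V$ there is a subgroup $N\le D_i$ such that*
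$$\Pr_{x\in N}\big(\xi xf(g)\ne0\big)\ge4^{-l}$$
*for all $g\in G^k$ outside a set of proportion at most $\varepsilon$.*

*Proof.* Choose $s$ such that $D_s\not\le S$ always implies $\Pr(\text{some }u_j(g)\in S)\le\varepsilon$. Put $T=T(4^l,s+1)$ and $h=s+T+1$.

Replace $V$ by an irreducible quotient of $\xi\mathbb KG$, and $G$ by its image in $GL(V)$. The preimage in $D_i$ of the subgroup found below will serve for the original group. Now $[D_i,D_{i-1}]=D_i\ne1$. Choose $N\le D_i$ minimal among the normal subgroups of $G$ not centralized by $D_s$.

Every smaller normal subgroup is centralized by $D_s$, and hence by $N$. So $N$ is nilpotent. By minimality it is an $r$-group for some prime $r$, and $\Phi(N)\le Z:=Z(N)$. Also $r\ne\operatorname{char}\mathbb K$, because $V$ is faithful and irreducible.

Choose a linear character $\zeta$ of $Z$ whose idempotent $e\in\mathbb KZ$ satisfies $\xi e\ne0$. By Clifford's theorem, the $G$-conjugates of $\zeta$ separate the elements of $Z$. For $a\in\mathbb KG$ put
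$$\rho(a)=\Pr_{x\in N}(\xi xa\ne0).$$
This function is subadditive. It is invariant under multiplication by nonzero scalars and, on either side, by elements of $N$. Moreover $\rho(ae)\le\rho(a)$ and $\rho(e)=1$. Write $\sigma_j=u_j(g)$.

*Case 1: $N$ is abelian.* The stabilizer of $\zeta$ does not contain $D_s$. So, outside a set of proportion at most $\varepsilon$, there are $x_j\in N$ with $\zeta(x_j^{\sigma_j})\ne\zeta(x_j)$ for all $j$. Since $x\sigma_je=\zeta(x^{\sigma_j})\sigma_je$ for $x\in N$, the element
$$\prod_{j=1}^l\big(x_j-\zeta(x_j^{\sigma_j})\big)\,f(g)e$$
is a nonzero multiple of $e$. Hence $1\le2^l\rho(f(g))$.

*Case 2: $N$ is nonabelian.* Now $D_s$ centralizes $Z$, and $E=N/Z$ is an irreducible $\mathbb F_rG$-module. The group $D_{i-1}$ acts nontrivially on $E$. Otherwise the three subgroups lemma would give $[N,D_{i-1}']=1$, whereas $N\le D_{i-1}'$. Consequently $C_{E^*}(D_{s+T})=0$.

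The formula $\beta(x,y)=\zeta([x,y])$ defines a nontrivial $D_s$-invariant alternating pairing on $E$. Let $E_0$ be its radical. Apply Lemma 2.2 to the annihilator of $E_0$ in $E^*$. The resulting subgroup has at least $s+1$ jumps, so it does not contain $D_s$. Dualizing, we see that outside a set of proportion at most $\varepsilon$, every map
$$E\to E/E_0,\qquad x\mapsto[x,\sigma_j],\tag{1}$$
has rank greater than $4^l$. Fix $g$ with this property.

For $j=l,l-1,\dots,0$ we construct an element
$$a=\Big(1+\sum_{\nu=1}^j\sigma_\nu a_\nu\Big)e\quad\text{with}\quad\rho(a)\le4^{l-j}\rho(f(g)),$$
where each $a_\nu\in\mathbb KN$ is supported on at most $4^{l-j}$ elements. For $j=l$ take $a=f(g)e$.

Given $a$ with $j\ge1$, put $\sigma=\sigma_j$. The conditions $\beta(b,x^\sigma)=1$, for $b$ in the support of $a_j$, define a subspace of $E$ of codimension at most $4^l$. By (1), some $x\in N$ satisfies these conditions while $\mu=[x,\sigma]$ has image outside $E_0$. Then $x^\sigma$ commutes with $a_je$, so
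$$a':=x^{-1}ax^\sigma-a=\Big(\mu-1+\sum_{\nu<j}\sigma_\nu a'_\nu\Big)e,$$
where the supports have at most doubled in size. Choose $y\in N$ with $\omega=\beta(\mu,y)\ne1$. Since $\mu^ye=\omega\mu e$, the element
$$\frac{y^{-1}a'y-\omega a'}{\omega-1}$$
has the required properties for $j-1$.

At $j=0$ we obtain $1=\rho(e)\le4^l\rho(f(g))$. ∎

*Proof of Theorem 4.* Let $u$ be reduced, and assume that all shorter nontrivial words are dispersive. Put $\pi_i=\Pr(u(g)\in SD_i)$, a nonincreasing sequence.

**Reduction at a jump.** Let $i\ge1$ be a jump of $S$. Then $(S\cap D_i)D_{i+1}$ lies in a normal subgroup of $D_i$ of some prime index $p$. Factor out $D_i'D_i^p$ and replace $S$ by its image. This preserves $\pi_j$ for $j\le i$, and the new value of $\Pr(u(g)\in S)$ is at least the old $\pi_{i+1}$.

Now $M=D_i$ is elementary abelian, and the annihilator $\Xi\le M^*$ of $S\cap M$ is nonzero. Let $Q$ be the Hall $p'$-subgroup of the nilpotent group $D_{i-1}/M$. From $[M,D_{i-1}]=M$ we get $[M,Q]=M$. By coprime action, $D_{i-1}$ fixes no nonzero vector of $M^*$, nor of any $G$-composition factor of $M^*\otimes\overline{\mathbb F}_p$.

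**Step 1.** *There is $\delta=\delta(u)>0$ such that, for every $\eta>0$, each jump $i$ that is large enough in terms of $u$ and $\eta$ satisfies*
$$\pi_{i+1}\le(1-\delta)\pi_{i-1}+\eta.\tag{2}$$

Make the reduction above. After renaming and inverting variables, write $u=x_1s_0$ in reduced form. For $z\in M$,
$$u(g_1z,g_2,\dots,g_k)=u(g)\,\partial_g(z),\qquad\partial_g(z)=z^{s_0(g)}\prod_{j=1}^lz^{\pm s_j(g)}.$$
Here $s_0,\dots,s_l$ are distinct proper terminal segments of $u$, one for each occurrence of $x_1^{\pm1}$. For $j\geq1$, the word $u_j=s_j^{-1}s_0$ is conjugate to a nonempty subword of $s_0$, so it is dispersive.

Put $f=1+\sum\pm u_j$, with the signs above, and fix $0\ne\xi\in\Xi$. Then
$$\xi\circ\partial_g=\xi f(g)s_0(g)^{-1}.$$
If $\xi f(g)\ne0$, at most half of the elements $z\in M$ satisfy $u(g)\partial_g(z)\in S$.

Lemma 2.3, with error $\eta$, supplies $N\le D_{i-1}$. Choose $g\in G^k$, $x\in N$ and $z\in M$ uniformly and independently. The tuple $g'=(g_1^xz,g_2^x,\dots,g_k^x)$ is uniform, and $u(g')\in S$ forces $u(g)\in SD_{i-1}$. Also $f(g^x)=x^{-1}f(g)x$. So for each nonexceptional $g$, the conditional probability that $u(g')\in S$ is at most $1-4^{-l}/2$. This proves (2).

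**Step 2.** *For every $\varepsilon>0$ there is $t$ such that $\Pr(u(g)\in S)\le\varepsilon/2$ whenever $S$ has at least $t$ jumps.*

Apply (2) successively at $c$ sufficiently large jumps, no two of them consecutive. This gives $\Pr(u(g)\in S)\le(1-\delta)^c+\eta/\delta$. Choose $\eta$ small, and then $c$ and $t$ large.

**Step 3.** Take $t$ from Step 2 and $L\geq1$ with $2^{-L}\le\varepsilon/2$. Put $T=T(L,t)$ and $h=t(T+2)$. Suppose that $D_h\not\le S$. We may assume that $S$ has fewer than $t$ jumps. Since one of them is at least $h$, there is a jump $i$ such that $s=i-T-1\ge0$ and $SD_s=SD_i$.

Make the reduction at $i$. The space $\Xi$ is invariant under $SM\ge D_s$, and $C_\Xi(D_{s+T})=0$. By Lemma 2.2 and Step 2,
$$\Pr\big(\dim\Xi(u(g)-1)\le L\big)\le\varepsilon/2.$$
For fixed $\sigma\in G$, the proportion of $z\in M$ with $\sigma^z=\sigma[\sigma,z]\in S$ is at most $p^{-\dim\Xi(\sigma-1)}$. Since $u(g)^z$ has the same distribution as $u(g)$, we conclude that $\Pr(u(g)\in S)\le\varepsilon/2+2^{-L}\le\varepsilon$. ∎

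## 3. Rigid words

Let $X$ be a normal subset of an arbitrary group, and let $e:\mathbb N\to\mathbb N$ take positive values. Call $X$ *$e$-rigid* if every homomorphism $\theta:\langle X\rangle\to\mathbb C^\times$ with $|\theta(X)|\le m$ satisfies $\theta^{e(m)}=1$. Call a word $v$ *rigid* if there is a single $e$ such that $G_v$ is $e$-rigid for every finite $G$.

Rigid words are boundedly concise in residually finite groups. Indeed, if $G$ is finite and $|G_v|\le m$, then $v(G)/v(G)'$ has exponent dividing $e(m)$.

Weakly rational words are rigid. Indeed, if $a\in G_v$ and $\theta(a)$ has order $r$, then $\theta(G_v)$ contains all primitive $r$th roots of unity.

**Lemma 3.1.** *If $X_1,X_2$ are $e$-rigid normal subsets of a group, then $X=\{[a,b]:a\in X_1,\ b\in X_2\}$ is $e'$-rigid, where $e'(m)=m!\,e(m^2)\,e(m)$.*

*Proof.* Put $U_i=\langle X_i\rangle$ and $A=\langle X\rangle=[U_1,U_2]$. Let $\theta:A\to\mathbb C^\times$ take at most $m$ values on $X$. For $a\in X_1$, $b\in X_2$ and $z\in A$,
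$$[a^z,b]\equiv[a,b]\,[a,z,b]\pmod{A'}.$$
So the homomorphism $z\mapsto\theta([a,z,b])$ takes at most $m$ values. Replace $\theta$ by $\theta^{m!}$. Then $\theta$ kills $(A/A')(a-1)(b-1)$ for all $a,b$.

The actions of $U_1$ and $U_2$ on $A/A'$ commute. Hence, for every $s\in U_1$, the character $\theta_s(z)=\theta(z^s)/\theta(z)$ is $U_2$-invariant. It follows that $y\mapsto\theta_s([a,y])$ is a homomorphism on $U_2$. It takes at most $m^2$ values on $X_2$. Therefore $\theta_s^{e(m^2)}=1$.

After replacing $\theta$ by $\theta^{e(m^2)}$, we may thus assume that $\theta$ is $U_1$-invariant. Now $x\mapsto\theta([x,b])$ is a homomorphism on $U_1$ with at most $m$ values on $X_1$. Hence $\theta^{e(m)}=1$. ∎

A whole group is $e$-rigid with $e(m)=m!$. By induction, for a multilinear commutator $w$ and **any** group $G$, the set $G_w$ is $e$-rigid for some $e$. Embedding $\mathbb Q$ in $\mathbb C^\times$ gives:

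$$\text{a homomorphism }w(G)\to\mathbb Q\text{ with finitely many values on }G_w\text{ is zero.}\tag{3}$$

**Proposition 3.2.** *If $w$ is a multilinear commutator and $q\ge1$, then $v=w^q$ is rigid.*

*Proof.* We use [AS2, Theorem 1.3]. It states that, for each $j\geq1$, the following conditions define a variety $\mathfrak X_j$ of groups $G$:

- $G$ satisfies the law $w^q=1$;
- $w(G)$ is locally finite;
- the locally soluble subgroups of $w(G)$ have Fitting height at most $j$.

By Theorem 4, a single $\mathfrak X_j$ contains all finite groups satisfying $w^q=1$.

Suppose that $v$ is not rigid. Then there are $m$, finite groups $G_i$, and characters $\theta_i$ of $v(G_i)$ taking at most $m$ values on $(G_i)_v$, with one such value of order at least $i$. Let $G$ and $B$ be the ultraproducts of the $G_i$ and of the $v(G_i)$ over a nonprincipal ultrafilter. Then $G/B\in\mathfrak X_j$.

The $\theta_i$ induce a homomorphism from $B$ to an abelian group. It takes finitely many values on $G_v$, one of them of infinite order. Composing with a suitable homomorphism to $\mathbb Q$, we obtain $\theta:B\to\mathbb Q$ with $\theta(G_v)$ finite and different from $\{0\}$.

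Factor out the normal core of $\ker\theta$. Now $B$ is torsion-free abelian, and the conjugates of $\theta$ separate its elements. Put $U=w(G)$ and $K=v(G)\le U\cap B$. The group $T=UB/B$ is locally finite.

For $g\in G^k$ and $b\in B^k$ we have $v(g_1b_1,\dots,g_kb_k)=v(g)\partial_g(b)$, where $\partial_g:B^k\to B$ is a homomorphism given by elements of $\mathbb Z[G/B]$. Each conjugate of $\theta$ takes finitely many values on $G_v$, so it kills the image of $\partial_g$. Therefore
$$v(g_1b_1,\dots,g_kb_k)=v(g).\tag{4}$$
Push out the extension $B\to G\to G/B$ along $B\to\widetilde B=B\otimes\mathbb Q$, obtaining $\widetilde G\ge G$. By linearity, (4) holds for $b\in\widetilde B^k$.

*We claim that $T$ centralizes $K$.* Fix $g\in G^k$ and $z\in T$. Let $L\le T$ be the finite subgroup generated by the elements $z^{v'(g)}$, where $v'$ runs over the initial segments of $v$, including the empty one. Since $H^2(L,\widetilde B)=0$, there is a homomorphic section $\lambda:L\to\widetilde G$.

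On $L_i=\{x\in L:x^{g_i}\in L\}$, the homomorphisms $x\mapsto\lambda(x)^{g_i}$ and $x\mapsto\lambda(x^{g_i})$ agree modulo $\widetilde B$. The first cohomology of a finite group with coefficients in a rational module vanishes. So there is $b_i\in\widetilde B$ with
$$\lambda(x)^{g_ib_i}=\lambda(x^{g_i})\qquad(x\in L_i).$$
Reading $v$ letter by letter and using (4), we get
$$\lambda(z)^{v(g)}=\lambda(z)^{v(g_1b_1,\dots,g_kb_k)}=\lambda(z^{v(g)})=\lambda(z).$$
This proves the claim.

Averaging over finite subgroups of $T$ shows that $C_B(T)\cap[B,T]=1$. Hence $K\cap[B,T]=1$. Modulo $[B,T]$, the group $UB$ is centre-by-(locally finite), so its derived subgroup is periodic by Schur's theorem. As $K$ is torsion-free, $K\cap U'=1$.

Consequently $\theta|_K$ extends to a homomorphism $\widetilde\theta:U\to\mathbb Q$. For $a\in G_w$ we have $q\widetilde\theta(a)=\theta(a^q)$, so $\widetilde\theta(G_w)$ is finite. By (3), $\widetilde\theta=0$, a contradiction. ∎

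## 4. Engel extensions

An element $a$ is *right $n$-Engel* if $[a,{}_nt]=1$ for all $t$, and *left $n$-Engel* if $[t,{}_na]=1$ for all $t$. We use the following known results.

- **(E1)** Right Engel elements of a finite group lie in its hypercentre (Baer; see [R, 12.3.7]).
- **(E2)** In a finite $d$-generator group $G$, a normal subgroup consisting of right $n$-Engel elements lies in $Z_c(G)$ for a $(d,n)$-bounded $c$ [CT].
- **(E3)** A nilpotent group that satisfies a nontrivial law $u$ and is generated by $d$ right $n$-Engel elements has $(d,n,u)$-bounded class ([AS2, Lemma 5.4], based on [STT]).
- **(E4)** Let $U\trianglelefteq U\langle t\rangle$ have class $c$ and be generated by elements $a$ with $[a,{}_nt]=1$. Then $U\langle t\rangle$ is nilpotent of $(c,n)$-bounded class [DMS2, Lemma 2.7].
- **(E5)** A soluble group of derived length $s$ generated by $d$ left $n$-Engel elements is nilpotent of $(d,n,s)$-bounded class [DMS2, Lemma 2.11].

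We also need an elementary observation.

- **(E6)** Suppose that $H$ acts on an abelian group $M$ with $[M,{}_cH]=1$. Then the image of $\mathbb ZH$ in $\operatorname{End}M$ is spanned by the words of length less than $c$ in any generating set of $H$.

To see this, expand $(h_1-1)\cdots(h_c-1)=0$.

**Lemma 4.1.** *In a finite $d$-generator group $G$ satisfying a nontrivial law $u$, all right $n$-Engel elements lie in $Z_c(G)$ for a $(d,n,u)$-bounded $c$.*

*Proof.* Let $N$ be the normal closure of such an element $a$. It is nilpotent by (E1). The abelian group $N/N'$ consists of right $n$-Engel elements of $G/N'$. So (E2) gives $[N,{}_{c_1}G]\le N'$ with $c_1$ bounded.

By (E6), boundedly many conjugates of $a$ generate $N$ modulo $N'$, and hence generate $N$. By (E3), $N$ has bounded class. Each $\gamma_i(N)/\gamma_{i+1}(N)$ is a quotient of $(N/N')^{\otimes i}$, so $G$ acts on it nilpotently with class at most $ic_1$. The lemma follows. ∎

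**Lemma 4.2.** *Let $K\trianglelefteq G$ satisfy $[K,{}_cG]\le Z(K)$. There is a $c$-bounded $j_0\ge c$ such that, for all $j\ge j_0$ and $t\in G$, the map $x\mapsto[x,{}_jt]$ is a homomorphism $K\to Z(K)$.*

*Proof.* Embed $Z=Z(K)$ in $\widetilde Z=Z^{\mathbb Z}$ by $z\mapsto(z^{t^i})_i$, and form the central product $\widetilde K=K\widetilde Z$ over $Z$. Conjugation by $t$ on $K$ and the shift on $\widetilde Z$ combine to give an automorphism $\tau$. The map $b\mapsto[b,\tau]$ is surjective on $\widetilde Z$.

Let $K_0$ be generated by all $x_0\in\widetilde K$ with $[x_0,{}_c\tau]=1$. It is $\tau$-invariant and has class at most $c+1$. By (E4), there is a bounded $j_0\geq c$ such that $[x_0,{}_{j_0}\tau]=1$ for every $x_0\in K_0$.

Given $x\in K$, choose $b\in\widetilde Z$ with $[b,{}_c\tau]=[x,{}_c\tau]$. Since $\widetilde Z$ is central, $x=x_0b$ with $x_0\in K_0$. Any such decomposition gives $[x,{}_j\tau]=[b,{}_j\tau]$ for $j\ge j_0$. Multiplying two decompositions proves the lemma. ∎

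**Lemma 4.3.** *Let $a\in Z_c(G)$ and $t_1,\dots,t_n\in G$ with $n\geq 1$, and put $\psi(r)=[a,t_1^r,\dots,t_n^r]$ for $r\in\mathbb Z$. Let $\theta$ be a homomorphism from $\langle\psi(\mathbb Z)\rangle$ to an abelian group. If $\theta\circ\psi$ takes at most $m$ values, then $\theta(\psi(1))$ has $(c,m)$-bounded order.*

*Proof.* Put $Z=Z_c(G)$. We may compute $\psi$ in $H=Z\rtimes(G/C_G(Z))$, which has class at most $2c$. By the Lazard–Leibman theorem [L], the sequences $\mathbb Z\to H$ whose $i$th discrete derivative lies in $\gamma_i(H)$ for every $i\ge1$ form a group. This group contains the constants and the sequences $r\mapsto t^r$, so it contains $\psi$.

Since $\psi(0)=1$, in additive notation we have
$$\theta(\psi(r))=\sum_{i=1}^D\binom ri b_i,\qquad D=2c.$$
The $(D-1)$st difference is a constant plus $rb_D$, and it takes at most $m^D$ values. So $b_D$ has bounded order. Factor out $\langle b_D\rangle$ and use induction on $D$. ∎

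For the rest of the section let $v\ne1$, let $W=[v,y_1,\dots,y_n]$ be an Engel extension, and write
$$K=v(G),\qquad A=W(G)\le K.$$
The word $W$ is nontrivial, and $[a,{}_nt]\in G_W$ for all $a\in G_v$ and $t\in G$. When $A$ is abelian we use module notation for it. In that case
$$[a,{}_n\,az]=-z(a-1)^n\qquad(z\in A).\tag{5}$$

### Proof of Theorem 2

Let $G$ be residually finite with $|G_W|\le m$. Here "bounded" means bounded in terms of $W$ and $m$. We must show that a given $W$-value has finite (respectively, bounded) order.

Passing to the subgroup generated by its arguments, we may assume that $G$ is boundedly generated. Quotients by finite normal subgroups remain residually finite, so we may also assume that $A$ is abelian. It is generated by $m$ elements.

As in [DMS2], we use Casolo's observation on automorphisms of finite order. With $r=m!$, every $t\in G$ satisfies $t^r=1$ on $A$. Hence $r(t-1)\in(t-1)^2\mathbb Z[t]$ in $\operatorname{End}A$, and so
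$$r^{j-1}A(t-1)\subseteq A(t-1)^j\qquad(j\ge1).\tag{6}$$

**Step 1.** By (5), $|A(a-1)^n|\le m$ for all $a\in G_v$. By (6), $[A,K]$ has bounded exponent, and therefore bounded order. Factor it out. Now $K\le C:=C_G(A)$, and $C$ has bounded index.

**Step 2.** Let $M\trianglelefteq G$ have finite index. The group $G/AM$ satisfies the law $W$, and its $v$-values are right $n$-Engel. Lemma 4.1 gives $[K,{}_cG]\le AM$, with $c$ bounded independently of $M$. By residual finiteness,
$$\big[[K,{}_cG],C\big]=1.\tag{7}$$

**Step 3.** Fix $t\in G$. By (7) and Lemma 4.2, there is a bounded $j\ge n$ such that $\theta(x)=[x,{}_jt]$ is a homomorphism $K\to Z(K)$. It takes at most $m$ values on $G_v$, since $\theta(a)$ is determined by $[a,{}_nt]$.

The group $C$ is boundedly generated, has bounded index, and satisfies $[K,{}_{c+1}C]=1$. By (E6), the image of $\mathbb ZG$ in $\operatorname{End}(K/K')$ is spanned by a set $E\subseteq G$ of bounded size. Thus
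$$N=\{x\in K:\theta(x^g)=1\text{ for all }g\in E\}$$
is the normal core of $\ker\theta$. The set $G_v$ meets at most $m^{|E|}$ cosets of $N$.

Let $\overline N$ be the closure of $N$ in the profinite topology of $G$. The set $\{x\in G:[x,{}_jt]=1\}$ is closed, so $\overline N\cap K\le\ker\theta$. The word $v$ takes boundedly many values in the residually finite group $G/\overline N$. By the hypothesis on $v$, the group $K\overline N/\overline N$ has finite (respectively, bounded) order. The same is then true of $\theta(K)$, and hence of $A(t-1)^j$.

**Step 4.** Since $t$ was arbitrary, (6) shows that $[A,G]$ has finite (respectively, bounded) order. Factor it out and repeat Step 2. Now $C=G$, so $K\le Z_{c+1}(G)$.

Write the given value as $[a,t_1,\dots,t_n]$, where $a\in G_v$ and $t_i$ is the element substituted for $y_i$. Every $[a,t_1^s,\dots,t_n^s]$, $s\in\mathbb Z$, is a $W$-value. Lemma 4.3, applied to the identity map of $A$, completes the proof. ∎

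**Theorem 1** now follows from Proposition 3.2 and Theorem 2. For Theorem 3 we need one more closure property.

**Proposition 4.4.** *If $v$ is rigid, then so is its Engel extension $W$.*

*Proof.* Let $G$ be finite, and let $\theta:A\to\mathbb C^\times$ take at most $m$ values on $G_W$. It suffices to bound the order of $\theta$ at a given $W$-value. So we may assume that $G$ is boundedly generated and that $A$ is abelian.

We use the following reduction. Suppose that a conjugation-invariant family of subgroups of $A$ has $\theta$-images of bounded order. After replacing $\theta$ by a bounded power, we may factor out all of these subgroups.

For $a\in G_v$ and $t\in G$, put $a_i=[a,{}_it]$. Induction on $n$ gives, for $z\in A$,
$$[a,{}_nt]^{-1}[a^z,{}_nt]=z(1-a)(t-a_1)\cdots(t-a_n).$$
By this identity, (5) and the reduction, we may assume that for all such $a,t$,
$$(a-1)^n=0,\qquad(a-1)(t-a_1)\cdots(t-a_n)=0\quad\text{in }\operatorname{End}A.\tag{8}$$
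Lemma 4.1, applied to $G/A$, gives $[K,{}_cG]\le A$ with $c$ bounded.

Fix $a$ and $t$, and put $H=\langle a^{t^i}:i\in\mathbb Z\rangle$. Since $[a,{}_nt]\in A$, the group $HA/A$ is generated by the images of $a,a^t,\dots,a^{t^{n-1}}$ [DMS2, Lemma 2.6]. These elements are left $(c+n)$-Engel in $K$, and each $z\in A$ is left $2$-Engel. Applying (E5) to $\langle z,a,\dots,a^{t^{n-1}}\rangle$ gives $[A,{}_{c'}H]=1$ with $c'$ bounded.

Let $I$ be the ideal generated by $a-1$ in the image of $\mathbb Z\langle a,t\rangle$ in $\operatorname{End}A$. Then $I^{c'}=0$, and $I$ contains every $a_i-1$. So (8) gives $(a-1)(t-1)^n\in I^2$. The elements $(a-1)t^i$ generate $I$ as a left ideal, so $I(t-1)^n\subseteq I^2$. Hence $I(t-1)^b=0$ for $b=nc'$. As $a$ was arbitrary,
$$[A,K](t-1)^b=0.\tag{9}$$

Apply Lemma 4.2 in $G/[A,K]$. Together with (9), it shows that for a bounded $j\ge\max(c,n)$ the map
$$K\to\mathbb C^\times,\qquad x\mapsto\theta([x,{}_{j+b}t]),$$
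is a homomorphism. It takes boundedly many values on $G_v$, because its value at $a$ is determined by the numbers $\theta([a,{}_nt]^{t^i})$, $0\le i\le j+b-n$. Since $v$ is rigid, this homomorphism has bounded order.

By the reduction, we may now assume that $A(t-1)^{j+b}=0$ for all $t$. Then $G$ satisfies the law $[v,{}_{n+j+b}y]=1$. By Lemma 4.1, $K$ lies in a bounded term of the upper central series. Lemma 4.3 finishes the proof. ∎

*Proof of Theorem 3.* Weakly rational words are rigid, and so are powers of multilinear commutators, by Proposition 3.2. Rigidity is preserved by commutators of words in disjoint variables (Lemma 3.1) and by Engel extensions (Proposition 4.4). Hence every word in $\mathcal W$ is rigid, and so is boundedly concise in residually finite groups. ∎

## References

Numbered statements from [AS2] and [DMS2] refer to the arXiv versions.

[A] M. Abért, *Group laws and free subgroups in topological groups*, Bull. London Math. Soc. 37 (2005), 525–534.

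[AS1] C. Acciarri, P. Shumyatsky, *On words that are concise in residually finite groups*, J. Pure Appl. Algebra 218 (2014), 130–134.

[AS2] C. Acciarri, P. Shumyatsky, *Varieties of groups and the problem on conciseness of words*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (2024), doi:10.2422/2036-2145.202306_017; arXiv:2308.02209.

[CT] P. G. Crosby, G. Traustason, *On right $n$-Engel subgroups*, J. Algebra 324 (2010), 875–883.

[DMS1] E. Detomi, M. Morigi, P. Shumyatsky, *Words of Engel type are concise in residually finite groups*, Bull. Math. Sci. 9 (2019); arXiv:1711.04866.

[DMS2] E. Detomi, M. Morigi, P. Shumyatsky, *Words of Engel type are concise in residually finite groups. Part II*, Groups Geom. Dyn. 14 (2020); arXiv:1905.07784.

[FLP] F. Fumagalli, F. Leinen, O. Puglisi, *Fitting height and lengths of laws in finite solvable groups*, arXiv:2304.04466.

[FM] G. A. Fernández-Alcober, M. Morigi, *Outer commutator words are uniformly concise*, J. London Math. Soc. 82 (2010), 581–595.

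[FS] G. A. Fernández-Alcober, P. Shumyatsky, *On bounded conciseness of words in residually finite groups*, J. Algebra 500 (2018), 19–29.

[GS] R. Guralnick, P. Shumyatsky, *On rational and concise words*, J. Algebra 429 (2015), 213–217.

[L] A. Leibman, *Polynomial sequences in groups*, J. Algebra 201 (1998), 189–206.

[R] D. J. S. Robinson, *A Course in the Theory of Groups*, 2nd ed., Springer, 1996.

[STT] P. Shumyatsky, A. Tortora, M. Tota, *Engel groups with an identity*, Internat. J. Algebra Comput. 29 (2019); arXiv:1805.12411.

[W] J. C. R. Wilson, *On outer-commutator words*, Canad. J. Math. 26 (1974), 608–620.
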